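# Reductive reductions are parallel: a proof by Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas proved that the Einstein–Hermitian connection of a stable principal bundle over a compact Kähler manifold preserves every holomorphic reduction to a reductive subgroup. We give a short, elementary proof. Stokes' theorem on the bundle of unitary frames yields one integral identity, and the theorem follows by inserting two 1-forms into it. The proof uses no stability theory, no tensor constructions and no vanishing theorem. It applies unchanged to polystable bundles and to balanced metrics.

## 1. Introduction

### The statement

Let $(M,\omega)$ be a compact connected Kähler manifold of dimension $n\ge1$. Let $G$ be a complex reductive group and $E\to M$ a holomorphic principal $G$-bundle. Reductive groups and subgroups are linear algebraic, and need not be connected. We also write $\omega$ for its pullback to $E$.

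Let $A$ be a connection form on $E$, with horizontal distribution $D=\ker A$ and curvature $F=dA+\frac12[A,A]$. Recall that $A$ is *Einstein–Hermitian* if it satisfies three conditions.

* **(a)** It is compatible with the holomorphic structure: each $D_z$ is a complex subspace of $T_zE$.
* **(b)** It is unitary: it restricts to a connection on a smooth reduction $Q\subset E$ to a compact subgroup $K\subset G$.
* **(c)** $F\wedge\omega^{n-1}=\theta\,\omega^n$ for some $\theta\in\mathfrak g$ fixed by $\operatorname{Ad}G$.

Condition (c) is the usual equation $\Lambda_\omega F=n\theta$.

**Theorem.** *Let $A$ be an Einstein–Hermitian connection on $E$. Let $P\subset E$ be a holomorphic reduction of structure group to a reductive subgroup $H\subset G$. Then $A$ is induced by a connection on $P$.*

For connected $G$, every stable or polystable bundle has an Einstein–Hermitian connection [RS], [AB, Theorem 0.1]. The stable case of the Theorem is the main theorem of Biswas [Bi, Theorem 1.1]. The existence result only supplies the connection that his statement refers to. It plays no part in our proof.

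### Earlier proofs

Biswas passes to the finite cover $P/H^0$ of $M$. He realizes the adjoint bundle of the reduction as a summand of a sum of tensor powers of $\operatorname{ad}E$, and deduces from the tensor product theorem that the reduction is polystable. He then applies the existence theorem to the reduction, descends the resulting connection to $M$, and proves that it is unitary. Finally he identifies it with $A$, using a vanishing theorem, the simplicity of stable bundles and the uniqueness of Einstein–Hermitian connections.

The shortest earlier method I know combines Chevalley's theorem with the Bochner principle. One writes $H$ as the stabilizer of a vector in a representation of $G$, encodes $P$ by holomorphic sections of associated vector bundles, and shows that these sections are parallel by the vanishing theorem [Ko, Chapter III, Theorem 1.9]. Biswas and Dumitrescu [BD] use this method for $\mathrm{SL}_2$-structures on Ricci-flat manifolds, where $\theta=0$. When $\theta\ne0$, one must also decompose the representation under the centre of $G$ and show that the relevant Einstein constants vanish. I have not found that extension in print, but I regard it as known and take it as the proof to improve on.

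There are also related results that do not involve the connection. Balaji and Kollár [BK, Theorem 20] identify the smallest reductive structure group of a stable vector bundle on a projective variety with its algebraic holonomy group. Minimal reductive reductions are unique up to conjugation and isomorphism, without any stability assumption, by work of Bogomolov and of Biswas and O'Sullivan; see [BO].

### What is new

The contribution is the proof. A reduction is an equivariant holomorphic map $\sigma:E\to H\backslash G$. We pull forms back by $\sigma$ and integrate over the compact manifold $Q$, much as one proves by Stokes' theorem that holomorphic functions on $M$ are constant.

This removes Chevalley's theorem, the associated Hermitian bundles, the decomposition under the centre and the Bochner formula. The only inputs are Stokes' theorem, the Nullstellensatz and averaging over a compact group. Disconnected subgroups need no separate treatment.

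The proof uses only $d\omega^{n-1}=0$, so it works for balanced Hermitian metrics. It also covers every reductive reduction of a polystable bundle, whereas [Bi, Corollary 2.4] covers those contained in a stable Levi reduction.

The ingredients have classical origins. Lemma 2 is an instance of Weyl's unitary trick, and its first part is the standard separation lemma of invariant theory [MFK, Chapter 1, §2]. For torus bundles, the form $\Omega$ below occurs in the construction of balanced metrics [GP]. The use of positivity in Step 2 goes back to Bochner.

## 2. Proof of the Theorem

Whenever $G$ acts on the right, we denote the real vector field generated by an element of $\mathfrak g$ by the same letter.

Choose a basis $e_1,\dots,e_r$ of the Lie algebra $\mathfrak k$ of $K$. On $Q$, write $A=\sum A^je_j$ and $F=\sum F^je_j$. By (c), $\theta$ lies in $\mathfrak k$, so its vector field is tangent to $Q$. Define forms on $Q$ by
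$$
\nu=A^1\wedge\dots\wedge A^r,\qquad \Omega=\omega^{n-1}\wedge\nu,\qquad \mu=\omega^n\wedge\nu .
$$
Then $\mu$ is a volume form on the compact manifold $Q$, and we use it to orient $Q$.

**Lemma 1.** *Every smooth complex-valued 1-form $\alpha$ on $Q$ satisfies*
$$
\int_Q d\alpha\wedge\Omega=\int_Q\alpha(\theta)\,\mu. \tag{$*$}
$$

*Proof.* The difference $dA^j-F^j$ is quadratic in the $A^k$, and a product of $r+1$ of the $A^k$ is zero. Hence
$$
d\nu=\sum_j dA^j\wedge\iota_{e_j}\nu=\sum_j F^j\wedge\iota_{e_j}\nu .
$$
By $d\omega^{n-1}=0$ and (c), it follows that $d\Omega=\omega^n\wedge\iota_\theta\nu=\iota_\theta\mu$. Since $\mu$ has top degree, $\alpha\wedge\iota_\theta\mu=\alpha(\theta)\mu$. Therefore
$$
d(\alpha\wedge\Omega)=d\alpha\wedge\Omega-\alpha(\theta)\,\mu,
$$
and Stokes' theorem gives $(*)$. ∎

Because of the factor $\nu$, the value of $d\alpha\wedge\Omega$ at $q\in Q$ depends only on the restriction of $d\alpha\wedge\omega^{n-1}$ to $D_q$. By (a), $D_q$ is a complex vector space of dimension $n$, identified with the Hermitian space $(T_xM,\omega)$ at the point $x$ below $q$.

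Let $Y=H\backslash G$ be the complex manifold of cosets $Hg$, with its right $G$-action.

**Lemma 2.**

1. *Holomorphic functions separate the points of $Y$.*
2. *If $\theta\notin\mathfrak h$, there is a holomorphic 1-form $\lambda$ on $Y$ with $\lambda(\theta)\equiv1$.*

*Proof.* Let $L$ be a maximal compact subgroup of $H$, with its Haar probability measure. Since $H$ is reductive, $L$ meets every component of $H$ and $\mathfrak h=\mathfrak l+i\mathfrak l$. So a holomorphic function on $H$ that is constant on $L$ is constant. The two $L$-averages below are therefore $H$-invariant.

(1) Two distinct cosets are disjoint closed subvarieties of the affine variety $G$. By the Nullstellensatz, some regular function $u$ equals $0$ on one and $1$ on the other. The same holds for the average $g\mapsto\int_Lu(lg)\,dl$, which descends to $Y$.

(2) Choose a complex linear form $\ell$ on $\mathfrak g$ with $\ell(\mathfrak h)=0$ and $\ell(\theta)=1$. Averaging over $\operatorname{Ad}L$ preserves both conditions and makes $\ell$ invariant under $\operatorname{Ad}H$. The holomorphic form $\ell(dg\,g^{-1})$ on $G$ is then left $H$-invariant and vanishes along the cosets. So it descends to a form $\lambda$ on $Y$. At the point $Hg$ we have $\lambda(\theta)=\ell(\operatorname{Ad}_g\theta)=1$. ∎

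*Proof of the Theorem.* Define $\sigma:E\to Y$ by $\sigma(pg)=Hg$ for $p\in P$ and $g\in G$. This map is holomorphic and $G$-equivariant, and $P$ is its fibre over the coset $H$.

**Step 1: $\theta\in\mathfrak h$.** Suppose not. Take $\lambda$ from Lemma 2 and apply $(*)$ to the restriction of $\alpha=\sigma^*\lambda$ to $Q$. The form $d\alpha$ has type $(2,0)$ on $E$, so $d\alpha\wedge\omega^{n-1}$ vanishes on each $D_q$. Thus the left side of $(*)$ is zero. By equivariance $\alpha(\theta)=1$, so the right side is $\int_Q\mu>0$, a contradiction.

**Step 2: $\sigma$ is constant along horizontal curves.** By Step 1,
$$
Hg\exp(t\theta)=H\exp(t\theta)g=Hg,
$$
so the vector field $\theta$ vanishes on $Y$. Let $\psi$ be a holomorphic function on $Y$, and put $f=\psi\circ\sigma$ and $\alpha=if\,d\bar f$. Then $\alpha(\theta)=0$, so $(*)$ gives
$$
0=\int_Q i\,df\wedge d\bar f\wedge\Omega=\frac1n\int_Q\bigl\|df|_D\bigr\|^2\,\mu .
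$$
The second equality is the pointwise formula $i\xi\wedge\bar\xi\wedge\omega^{n-1}=\frac1n\|\xi\|^2\omega^n$ for a complex linear form $\xi$ on $D_q$.

Thus every $\psi\circ\sigma$ is constant along the horizontal curves in $Q$. By Lemma 2(1), so is $\sigma$. Every horizontal curve in $E$ is a right translate of one in $Q$, so by equivariance $\sigma$ is constant along all horizontal curves.

In particular, a horizontal curve that starts in $P$ stays in $P$. Hence $D_p\subset T_pP$ for all $p\in P$, and $D|_P$ is a connection on $P$ that induces $A$. ∎

## 3. Minimal reductions and holonomy

For completeness we deduce [Bi, Theorem 1.2 and Corollary 1.3], following Biswas's deduction. A holomorphic reduction to a reductive subgroup is *minimal* if it has no further holomorphic reduction to a proper reductive subgroup.

For $z\in E$, let $S(z)$ be the set of endpoints of piecewise smooth horizontal paths starting at $z$. Let $H(z)$ be the Zariski closure of the holonomy group $\{g\in G: zg\in S(z)\}$, and put $P(z)=S(z)H(z)$.

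By (b), the holonomy group lies in a conjugate of $K$. So $H(z)$ is the Zariski closure of a compact group, and is reductive. Radial parallel transport in coordinate balls gives smooth local sections with values in $S(z)$. Hence $P(z)$ is a smooth $H(z)$-reduction, and it is invariant under parallel transport. Its tangent spaces $D_p\oplus\operatorname{Lie}H(z)$ are complex by (a), so it is a holomorphic reduction. Since $S(zg)=S(z)g$, we have
$$
H(zg)=g^{-1}H(z)g,\qquad P(zg)=P(z)g. \tag{$**$}
$$

**Corollary.** *Let $E$ carry an Einstein–Hermitian connection.*

1. *The minimal reductive reductions of $E$ are exactly the pairs $(H(z),P(z))$. If $(H,P)$ is minimal, it equals $(H(z),P(z))$ for every $z\in P$.*
2. *Any two minimal reductive reductions $(H,P)$ and $(H',P')$ satisfy $H'=g^{-1}Hg$ and $P'=Pg$ for some $g\in G$.*
3. *The subbundle of groups $\operatorname{Ad}(P)\subset\operatorname{Ad}(E)$ is the same for all minimal reductive reductions $P$.*

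*Proof.* (1) Let $(H,P)$ be any holomorphic reductive reduction, and let $z\in P$. The Theorem gives $S(z)\subset P$. Hence $H(z)\subset H$ and $P(z)\subset P$. If $P$ is minimal, both inclusions are equalities.

Conversely, let $P'\subset P(z)$ be a holomorphic reduction to a reductive subgroup $H'\subset H(z)$. It contains a point $zg$ with $g\in H(z)$. By the inclusion just proved, $H'\supset H(zg)=H(z)$. So $P(z)$ is minimal.

(2) Choose $z\in P$ and $zg\in P'$ in the same fibre of $E$, and apply (1) and $(**)$.

(3) This follows from (2), because $[pg,g^{-1}hg]=[p,h]$ in $\operatorname{Ad}(E)$. ∎

The applications to tangent bundles in [Bi, §4] are derived there from these statements, together with [BK] and the classification of Kähler holonomy groups. That derivation is unchanged.
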